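\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A spatial proof of Landstad duality for partial actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quigg and Raeburn have determined which normal coactions of a discrete
group are dual to partial actions. We give a short proof of their theorem,
using only elementary facts about operators on Hilbert space. All three of
their conditions are governed by one identity, and the isomorphism onto the
reduced crossed product is conjugation by a diagonal partial isometry.
\end{abstract}

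\maketitle

\section*{Introduction}

Crossed products by partial actions were introduced by Exel for the
integers \cite{exe:circle} and by McClanahan for arbitrary discrete groups
\cite{mcc}. Quigg and Raeburn then showed how to recognise the reduced
crossed products \cite[Theorem 4.1]{qr}, extending the discrete case of a
theorem of Landstad \cite{lan}. They proved that, for a normal coaction of
$G$ on a $C^*$-algebra $B$, three conditions are equivalent: the coaction is
dual to a partial action; the spectral subspaces $B_s$ have suitable
multipliers $m_s$ which form a partial representation of $G$ in $B^{**}$;
and the $B_s$ are isomorphic, in a compatible way, to ideals of $B_e$.

Their proof draws on a good deal of preparation. It uses the multiplier
bimodules of Echterhoff and Raeburn \cite{er}, the properties of partial and
covariant representations, and a universal covariant representation in the
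double dual of the full crossed product. These yield a homomorphism of the
full crossed product onto $B$. Its kernel is then found in
\cite[Proposition 3.6 and Corollary 3.8]{qr}, by passing to the crossed
product by the dual coaction and applying results from \cite{qui}. For this
last step one can now substitute Exel's theorem that a graded $C^*$-algebra
with a faithful canonical expectation is the reduced cross-sectional algebra
of its Fell bundle \cite[Proposition 3.7]{exe:amen}. One then needs the
theory of cross-sectional algebras, an isomorphism of two bundles, and the
faithfulness of two expectations.

In this note we prove the whole theorem without any of these tools. The idea
is to consider the equation
\[
xy\,m_{st}^*=xy\,m_t^*m_s^*
\]
for three choices of $x$ and $y$. For $x\in B_s$ and $y\in B_t$ it is the
compatibility of the module isomorphisms. For $x=m_s$ and $y=m_t$ it is the
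main axiom for a partial representation. In the intermediate case, where
$x=m_s$ and $y\in B_t$, it says entry by entry that the diagonal operator
with entries $m_s$ conjugates $y\otimes\lambda_t$ into a generator of
McClanahan's reduced crossed product. The three versions are easily seen to
be equivalent. We can therefore write down the isomorphism on all of $B$ at
once, and there are no norms to compare.

\medskip

In \S1 we set out the definitions which occur in the statement. The only
results we take from the literature on partial actions are those of
McClanahan which say that the reduced crossed product is well defined. In
\S2 we realise module isomorphisms by partial isometries and compare the
three versions of the equation. The theorem is proved in \S3.

\medskip

\noindent\emph{Acknowledgements.} Theorem~\ref{duality} is due to Quigg and
Raeburn, and only the proof is offered as new. Lemma~\ref{spatial} is a
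concrete form of \cite[Lemma 2.1]{qr}, and its partial isometries are those
which Exel associates to a regular ternary ring of operators
\cite[\S5]{exe:twist}. The equivalence of (a) and (c) in Lemma~\ref{three}
is essentially a computation from \cite{qr}; what we add is condition (b)
and the use made of it. Conjugation by a diagonal operator is the device
behind Fell's absorption principle, which Exel has extended to Fell bundles
\cite[Proposition 18.4]{exe:book}. The subspace $\K$ in \S3 is a
Hilbert-space version of the module of square-summable sections in
\cite{exe:amen}, and our use of right translations is a standard one
(compare \cite[\S3]{exe:exact}).

\section{Partial actions and coactions}

Throughout, $G$ is a discrete group, and tensor products of $C^*$-algebras
are minimal. If $X$ is a set of operators and $Y$ is a set of operators or
vectors, then $XY$ means the \emph{closed linear span} of the products. We
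write $\{\eps_s\}$ for the usual basis of $l^2(G)$, $\chi_s$ for the
projection onto $\mathbb C\eps_s$, and $\lambda$ for the left regular
representation.

\begin{defn}
A \emph{partial action} $\alpha$ of $G$ on a $C^*$-algebra $A$ is a family
of isomorphisms $\alpha_s\colon I_{s\inv}\to I_s$ between closed ideals of
$A$, such that $I_e=A$ and each $\alpha_{st}$ extends the composition
$\alpha_s\alpha_t$, which is defined on $\alpha_t\inv(I_t\cap I_{s\inv})$.
\end{defn}

Let $A$ act faithfully and nondegenerately on $\H$. Each $\alpha_s$ extends
canonically to a homomorphism $\bar\alpha_s\colon A\to M(I_s)$. As an
operator on $\H$, $\bar\alpha_s(a)$ is determined by
\begin{equation}\label{bar}
\begin{gathered}
\bar\alpha_s(a)=0\ \text{ on }(I_s\H)^\perp,\\
\bar\alpha_s(a)\alpha_s(c)=\alpha_s(ac)\ \text{ for }c\in I_{s\inv}.
\end{gathered}
\end{equation}
The \emph{reduced crossed product} $A\times_{\alpha,r}G$ is the closed span
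of the operators
\begin{equation}\label{regular}
R(a,t)=\sum_{s\in G}\bar\alpha_s(a)\otimes\chi_{s\inv}\lambda_t
\qquad(t\in G,\ a\in I_t)
\end{equation}
on $\H\otimes l^2(G)$; all such sums converge strongly. This is the regular
representation of \cite{mcc}, in the form given in \cite[\S3]{qr}. The
generators satisfy
\begin{equation}\label{rules}
\begin{aligned}
R(a,s)R(b,t)&=R\big(\alpha_s(\alpha_s\inv(a)b),st\big),\\
R(a,s)^*&=R\big(\alpha_s\inv(a^*),s\inv\big),
\end{aligned}
\end{equation}
and up to a generator-preserving isomorphism the algebra does not depend on
the faithful representation chosen \cite[Proposition 3.4]{mcc}. Since
$\bar\alpha_e$ is the identity, we have $\|R(a,t)\|=\|a\|$.

A \emph{coaction} of $G$ on a $C^*$-algebra $B$ is an injective
nondegenerate homomorphism $\delta\colon B\to B\otimes C^*(G)$ such that
$(\delta\otimes\iota)\circ\delta=(\iota\otimes\delta_G)\circ\delta$, where
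$\delta_G(s)=s\otimes s$. It is \emph{normal} if
$\delta^\lambda:=(\iota\otimes\lambda)\circ\delta$ is injective. The
\emph{dual coaction} on $A\times_{\alpha,r}G$ is given by
\begin{equation}\label{dual}
\hat\alpha^n(R(a,t))=R(a,t)\otimes t;
\end{equation}
with $C^*(G)$ faithfully represented, it is the map
$T\mapsto V(T\otimes1)V^*$ for the unitary
$V=\sum_s1\otimes\chi_s\otimes s$.

The \emph{spectral subspaces} $B_s=\{b\in B:\delta(b)=b\otimes s\}$ of a
coaction satisfy $B_sB_t\subset B_{st}$ and $B_s^*=B_{s\inv}$. Let $f_s$ be
the functional $c\mapsto\langle\lambda(c)\eps_e,\eps_s\rangle$ on $C^*(G)$.
The contraction $P_s=(\iota\otimes f_s)\circ\delta$ is the identity on $B_s$
and vanishes on $B_t$ for $t\ne s$, and by the coaction identity its range
is $B_s$.

\begin{rem}\label{dense}
As in \cite{qr}, we use that the $B_s$ span a dense subspace of $B$. This is
often made part of the definition, and for normal coactions it is known to
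be automatic (\cite[Corollaire 7.15]{bs}; see \cite{kq}). For completeness,
here is the reason. Let $J$ be the isometry
$\eps_t\mapsto\eps_t\otimes\eps_t$, so that
$J^*(\lambda_r\otimes\lambda_s)J=f_s(r)\lambda_s$, and put
\[
\Phi(w)=(1\otimes J)^*(\delta^\lambda\otimes\lambda)(w)(1\otimes J)
\quad\text{for }w\in B\otimes C^*(G).
\]
Then $\Phi(c\otimes s)=P_s(c)\otimes\lambda_s=\delta^\lambda(P_s(c))$, and
the coaction identity gives $\Phi\circ\delta=\delta^\lambda$. Since $\Phi$
is contractive and $\delta^\lambda$ is isometric, whenever a finite sum
$\sum c_s\otimes s$ approximates $\delta(b)$, the sum $\sum P_s(c_s)$
approximates $b$.
\end{rem}

\begin{defn}[{\cite[Definition 1.7]{qr}}]\label{partrep}
A family $\{m_s\}_{s\in G}$ of partial isometries is a \emph{partial
representation} of $G$ if the projections $m_sm_s^*$ commute, $m_em_e^*=1$,
$m_s^*m_s=m_{s\inv}m_{s\inv}^*$, and $m_{st}$ extends $m_sm_t$ in the sense
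that
\begin{equation}\label{extends}
m_sm_tm_{st}^*=m_sm_t(m_sm_t)^*\quad\text{for all }s,t\in G.
\end{equation}
\end{defn}

\section{Multipliers of spectral subspaces}

Fix a normal coaction $\delta$ of $G$ on $B$. We let $B$ act on $\H$ by its
universal representation, so that $B^{**}$ is the strong closure of $B$.
Each $D_s:=B_sB_s^*$ is an ideal of $D_e=B_e$. An approximate identity
$\{u_i\}$ for $D_s$ converges strongly to the projection $p_s$ onto $D_s\H$,
which is the identity of $D_s^{**}\subset B^{**}$. For $x\in B_s$ we have
\[
\|x-u_ix\|^2=\|(1-u_i)xx^*(1-u_i)\|\to0,
\]
and hence
\begin{equation}\label{supports}
B_s=D_sB_s=B_sD_{s\inv}\quad\text{and}\quad p_s\H=D_s\H=B_s\H.
\end{equation}
In particular $p_e\H$ contains every $B_s\H$, so $p_e=1$. Since $D_s\H$ is
invariant under $B_e$, the projection $p_s$ commutes with $B_e$, and
therefore with every $p_t$.

The \emph{multipliers} of $B_s$ are, as in \cite[\S4]{qr}, the elements of
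\[
M(B_s)=\{m\in p_sB^{**}p_{s\inv}:D_sm\cup mD_{s\inv}\subset B_s\}.
\]
We call $m\in M(B_s)$ \emph{unitary} if $mm^*=p_s$ and $m^*m=p_{s\inv}$. A
\emph{left Hilbert $D_s$-module isomorphism} $\psi\colon B_s\to D_s$ is a
linear bijection such that $\psi(ax)=a\psi(x)$ and $\psi(x)\psi(y)^*=xy^*$
for $a\in D_s$ and $x,y\in B_s$.

\begin{lem}\label{spatial}
The left Hilbert $D_s$-module isomorphisms of $B_s$ onto $D_s$ are exactly
the maps $x\mapsto xm^*$, where $m$ is a unitary multiplier of $B_s$. Any
such $m$ satisfies $B_s=\{am:a\in D_s\}$ and is a strong limit of elements
of $B_s$.
\end{lem}

\begin{proof}
Let $m$ be a unitary multiplier. Then $D_sm\subset B_s$, and by
\eqref{supports},
\[
B_sm^*=B_s(mD_{s\inv})^*\subset B_sB_s^*=D_s.
\]
Since $xm^*m=x$ for $x\in B_s$ and $amm^*=a$ for $a\in D_s$, the module map
$x\mapsto xm^*$ preserves inner products and has inverse $a\mapsto am$. The
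elements $u_im$ of $B_s$ converge strongly to $p_sm=m$.

Conversely, let $\psi$ be an isomorphism. For $x,y\in B_s$ and
$\xi,\eta\in\H$,
\[
\langle\psi(x)^*\xi,\psi(y)^*\eta\rangle=\langle x^*\xi,y^*\eta\rangle.
\]
So $x^*\xi\mapsto\psi(x)^*\xi$ defines a partial isometry $m$ with initial
space $B_s^*\H=p_{s\inv}\H$ and final space $D_s\H=p_s\H$. By construction
$\psi(x)=xm^*$, and so $\psi(x)m=x$. Thus $D_sm=B_s$, and $m=\lim u_im$
belongs to $B^{**}$. Finally, $mx^*y=\psi(x)^*y\in B_s$ for $x,y\in B_s$, so
$mD_{s\inv}\subset B_s$.
\end{proof}

\begin{lem}\label{three}
Suppose that $m_r$ is a unitary multiplier of $B_r$ for each $r\in G$. Fix
$s,t\in G$, and put $z=m_{st}^*-m_t^*m_s^*$. Then the conditions
\[
\textup{(a)}\ \ B_sB_tz=0,\qquad
\textup{(b)}\ \ m_sB_tz=0,\qquad
\textup{(c)}\ \ m_sm_tz=0
\]
are equivalent.
\end{lem}

\begin{proof}
Since $m_r$ is a strong limit of elements of $B_r$, (a) implies (b) and (b)
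implies (c). Every $b\in D_t$ commutes with $m_s^*m_s=p_{s\inv}$, so for
$a\in D_s$ we have
\[
(am_s)(bm_t)z=(am_sbm_s^*)(m_sm_tz).
\]
By Lemma~\ref{spatial}, this shows that (c) implies (a).
\end{proof}

\section{Landstad duality}

\begin{thm}[Quigg and Raeburn]\label{duality}
For a normal coaction $\delta$ of a discrete group $G$ on a $C^*$-algebra
$B$, the following conditions are equivalent\textup:
\begin{enumerate}
\item[\textup{(i)}] $(B,\delta)$ is isomorphic to
$(A\times_{\alpha,r}G,\hat\alpha^n)$ for some partial action $\alpha$ of $G$
on a $C^*$-algebra $A$\textup;
\item[\textup{(ii)}] $G$ has a partial representation $m$ in $B^{**}$ with
$m_s\in M(B_s)$ and $m_sm_s^*=p_s$ for all $s\in G$\textup;
\item[\textup{(iii)}] there are left Hilbert $D_s$-module isomorphisms
$\psi_s\colon B_s\to D_s$ satisfying
\begin{equation}\label{compatible}
\psi_{st}(xy)=\psi_s(x\psi_t(y))
\quad\text{for }s,t\in G,\ x\in B_s,\ y\in B_t.
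\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
\emph{\textup{(ii)} is equivalent to \textup{(iii)}.} The multipliers in
(ii) are unitary, because $m_s^*m_s=m_{s\inv}m_{s\inv}^*=p_{s\inv}$.
Conversely, since the $p_s$ commute and $p_e=1$, a family of unitary
multipliers is a partial representation as soon as it satisfies
\eqref{extends}. So (ii) asks for unitary multipliers satisfying condition
(c) of Lemma~\ref{three} for all $s,t$. By Lemma~\ref{spatial}, (iii) asks
for unitary multipliers with $xym_{st}^*=xym_t^*m_s^*$, which is condition
(a). Now apply Lemma~\ref{three}.

\smallskip
\emph{\textup{(i)} implies \textup{(iii)}.} We may take
$(B,\delta)=(A\times_{\alpha,r}G,\hat\alpha^n)$. The projection $P_s$ maps
every generator into the closed subspace $R(I_s,s)$ of $B_s$, so
$B_s=R(I_s,s)$. For $a,b\in I_s$, \eqref{rules} gives
\[
R(a,s)R(b,s)^*=R(ab^*,e)\quad\text{and}\quad R(a,e)R(b,s)=R(ab,s).
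\]
Hence $D_s=R(I_s,e)$, and $\psi_s(R(a,s)):=R(a,e)$ is a left Hilbert
$D_s$-module isomorphism. For $x=R(a,s)$ and $y=R(b,t)$, both sides of
\eqref{compatible} equal $R(\alpha_s(\alpha_s\inv(a)b),e)$.

\smallskip
\emph{\textup{(ii)} implies \textup{(i)}.} As we have seen, the $m_s$ are
unitary multipliers satisfying (a), (b) and (c). Let $A=B_e$, which acts
nondegenerately on $\H$. From $B_s=D_sm_s$ we get
$D_{s\inv}=B_s^*B_s=m_s^*D_sm_s$, so $\alpha_s(a):=m_sam_s^*$ defines an
isomorphism of $D_{s\inv}$ onto $D_s$. The domain of $\alpha_s\alpha_t$ is
\[
m_t^*(D_t\cap D_{s\inv})m_t=m_t^*D_tD_{s\inv}D_tm_t=(B_sB_t)^*(B_sB_t).
\]
This is contained in the domain $B_{st}^*B_{st}$ of $\alpha_{st}$, and the
two maps agree on it because, by (a), $wm_{st}^*=wm_t^*m_s^*$ for all
$w\in B_sB_t$. Thus $\alpha$ is a partial action on $A$. For every $a\in A$
the operator $m_sam_s^*$ has the properties \eqref{bar}, and so equals
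$\bar\alpha_s(a)$.

Now define
\[
W=\sum_{s\in G}m_s\otimes\chi_{s\inv}
\quad\text{and}\quad
\Theta(b)=W\delta^\lambda(b)W^*\ \text{ for }b\in B.
\]
Then $W$ is a partial isometry on $\H\otimes l^2(G)$, with initial space
\[
\K=\bigoplus_{s\in G}(B_s\H)\otimes\eps_s.
\]
For $y\in B_t$, the operator $\delta^\lambda(y)=y\otimes\lambda_t$ maps the
summand indexed by $s$ into the one indexed by $ts$. Hence $\K$ reduces the
$C^*$-algebra $\delta^\lambda(B)$, and $\Theta$ is a homomorphism. If
$\Theta(b)=0$, then $\delta^\lambda(b)$ vanishes on $\K$, which contains
$\H\otimes\eps_e$. But $\delta^\lambda(b)$ commutes with right translations,
so it vanishes on every $\H\otimes\eps_s$, and normality gives $b=0$. Thus
$\Theta$ is injective.

The product $\chi_{s\inv}\lambda_t\chi_{r\inv}$ equals
$\chi_{s\inv}\lambda_t$ if $r=st$, and is zero otherwise. So for $y\in B_t$,
condition (b) gives
\begin{align*}
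\Theta(y)&=\sum_sm_sym_{st}^*\otimes\chi_{s\inv}\lambda_t\\
&=\sum_sm_s(ym_t^*)m_s^*\otimes\chi_{s\inv}\lambda_t=R(ym_t^*,t).
\end{align*}
As $y$ runs through $B_t$, the element $ym_t^*$ runs through $D_t$. Since
the $B_t$ span a dense subspace, $\Theta$ is an isomorphism of $B$ onto
$A\times_{\alpha,r}G$. By \eqref{dual},
$\hat\alpha^n\circ\Theta=(\Theta\otimes\iota)\circ\delta$ on each $B_t$, and
hence on $B$.
\end{proof}

If $p_s=1$ for every $s$, then $m$ is a unitary representation, $\alpha$ is
an ordinary action, and $W$ is the unitary of Fell's absorption principle;
we then recover the theorem of \cite{lan} for discrete groups. For a partial
action $W$ may have a kernel. The proof still works because the initial
space of $W$ is invariant and contains $\H\otimes\eps_e$.

\begin{thebibliography}{99}

\bibitem{bs}
S.~Baaj and G.~Skandalis, \emph{$C^*$-alg\`ebres de Hopf et th\'eorie de
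Kasparov \'equivariante}, $K$-Theory \textbf{2} (1989), 683--721.

\bibitem{er}
S.~Echterhoff and I.~Raeburn, \emph{Multipliers of imprimitivity bimodules
and Morita equivalence of crossed products}, Math. Scand. \textbf{76}
(1995), 289--309.

\bibitem{exe:circle}
R.~Exel, \emph{Circle actions on $C^*$-algebras, partial automorphisms, and
a generalized Pimsner--Voiculescu exact sequence}, J. Funct. Anal.
\textbf{122} (1994), 361--401.

\bibitem{exe:twist}
R.~Exel, \emph{Twisted partial actions: a classification of regular
$C^*$-algebraic bundles}, Proc. London Math. Soc. \textbf{74} (1997),
417--443.

\bibitem{exe:amen}
R.~Exel, \emph{Amenability for Fell bundles}, J. reine angew. Math.
\textbf{492} (1997), 41--73.

\bibitem{exe:exact}
R.~Exel, \emph{Exact groups, induced ideals, and Fell bundles},
arXiv:math/0012091.

\bibitem{exe:book}
R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications},
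Math. Surveys Monogr., vol.~224, Amer. Math. Soc., Providence, 2017.

\bibitem{kq}
S.~Kaliszewski and J.~Quigg, \emph{Erratum to ``Full and reduced
$C^*$-coactions''}, arXiv:1410.7767.

\bibitem{lan}
M.~B. Landstad, \emph{Duality theory for covariant systems}, Trans. Amer.
Math. Soc. \textbf{248} (1979), 223--267.

\bibitem{mcc}
K.~McClanahan, \emph{$K$-theory for partial crossed products by discrete
groups}, J. Funct. Anal. \textbf{130} (1995), 77--117.

\bibitem{qui}
J.~Quigg, \emph{Discrete $C^*$-coactions and $C^*$-algebraic bundles},
J. Austral. Math. Soc. Ser. A \textbf{60} (1996), 204--221.

\bibitem{qr}
J.~Quigg and I.~Raeburn, \emph{Characterisations of crossed products by
partial actions}, J. Operator Theory \textbf{37} (1997), 311--340. Numbering
as in arXiv:funct-an/9604001.

\end{thebibliography}

\end{document}
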